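# Direct Thermometry of Trapped Fermionic Atoms Across the BCS-BEC Crossover Without an Equation of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density profile of a trapped Fermi gas mixes thermal and interaction effects. Temperatures read from it have therefore relied on an equation of state, such as Hartree-Bogoliubov theory, which fails towards unitarity, or a truncated virial series. Here we show that this input is unnecessary. Within the local density approximation, the column density outside the superfluid core obeys a sum rule from which the interaction drops out to any prescribed order in the fugacity. The lowest zero of this sum rule gives the temperature. For imaging noise of strength $\varepsilon$ and a density analytic in the fugacity, the error is of order $\varepsilon\ln^2(1/\varepsilon)$ at every scattering length. A conventional fit with $k$ exactly known virial coefficients reaches only $\varepsilon^{k/(k+1)}$. We determine the prefactor, show that $k$ known coefficients reduce it by the factor $k(k+1)/2$, and prove that no analysis based on the same information has an asymptotically smaller worst-case error.

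*Introduction.* – A two-component Fermi gas can be tuned continuously from a superfluid of Cooper pairs (BCS) to a Bose-Einstein condensate of molecules (BEC) [1]. Placing a sample in this phase diagram requires its temperature. This can be inferred from an isentropic sweep and a calculated entropy [2], or, at unitarity, with the help of scale invariance [3].

Yong *et al.* [4] introduced a direct method for the BCS side. They fitted *in-situ* profiles of $^6$Li to Hartree-Bogoliubov (HB) theory in the local density approximation (LDA) and obtained temperatures for $1/(k_{\rm F}a_{\rm s})<-1$. Closer to unitarity their procedure became inconsistent, and they left thermometry over the whole crossover as a task for a theory beyond mean field. The missing corrections are sizable even on the BCS side. At zero temperature, the second-order term of the chemical potential is about $0.61\,k_{\rm F}|a_{\rm s}|$ times the Hartree term in magnitude [5]; see Ref. [6] for recent higher-order calculations.

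Two established approaches avoid mean-field theory. Fluctuation thermometry [7,8] needs no equation of state, but it requires density correlations, which an averaged image does not contain. Wing thermometry fits the dilute part of the mean profile to a truncated expansion [9,10]. In this way Link *et al.* [11] calibrated the crossover phase diagram, using three or four virial terms. Each further term requires a harder few-body calculation [12], and the first omitted term biases the result.

Here we construct a thermometer that needs neither correlations nor an equation of state. The interaction determines the amplitudes of the virial terms, but their decay rates in the trapping potential are always $1/T,2/T,3/T,\dots$ We detect this pattern directly and find the exact asymptotic limit on the resulting precision.

The mathematical tools have precedents. Our filters are built from the Blaschke products of Müntz-Szász approximation theory [13]. Projecting out unknown amplitudes is standard in semiparametric statistics, for instance in estimating the period of a signal of unknown shape [14]. Approximating $w\ln w$ by polynomials of logarithmic degree also underlies optimal entropy estimation [15]. To our knowledge, the thermometer and its precision limit are new.

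*Column Density.* – We set $k_{\rm B}=1$. The exact density of the homogeneous unpolarized gas at fugacity $z$ has the expansion [16]

$$
n(z)\sim\frac{2}{\lambda^3}\sum_{j\ge1}j\,b_j z^j,\qquad b_1=1, \tag{1}
$$

where $\lambda=(2\pi\hbar^2/MT)^{1/2}$. The scattering length enters only through $b_2,b_3,\dots$

The gas is held in a harmonic trap and imaged along $x_3$. In the LDA the column density depends only on $U=M(\omega_1^2x_1^2+\omega_2^2x_2^2)/2$. We discard a central region $U<U_0$ that contains any superfluid, and put $u=U-U_0$ and $z_0=e^{(\mu-U_0)/T}$. The Gaussian integrals over $x_3$ give the column density $F(e^{-u/T})$, where

$$
F(w)\sim\sum_{j\ge1}c_jw^j,\qquad c_j=\nu\sqrt j\,b_jz_0^j,\qquad \nu(T)=\frac{MT^2}{\pi\hbar^3\omega_3}. \tag{2}
$$

We treat $F$ as unknown, with $F(0)=0$ and $c_1>0$, and use one of two hypotheses.

**(S)** $F$ is infinitely differentiable on $[0,1]$.

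**(A)** In addition, $F$ is analytic and obeys $|F(w)|\le A|w|$ inside the ellipse $w=\frac12+\frac14(\rho e^{i\varphi}+\rho^{-1}e^{-i\varphi})$, for some $\rho>1$.

Hypothesis (S) expresses that the virial expansion exists and that the retained region contains no phase transition. The series need not converge. Hypothesis (A) holds for some $A$ and $\rho$ whenever $n(z)$ is analytic on $[0,z_0]$. For quantum gases with stable integrable pair potentials, analyticity at small fugacity is a theorem [17]. For the zero-range interaction we take (S) or (A) as an assumption.

We also allow for $b_1,\dots,b_k$ being known, continuously differentiable functions of $T$. Since $\mu$ is unknown, this information amounts to

$$
c_j=\alpha_j(T)\,c_1^j,\qquad \alpha_j=\sqrt j\,b_j\nu^{1-j},\qquad 2\le j\le k. \tag{3}
$$

The case $k=1$ means that nothing is known about the interaction.

We model detection noise as Gaussian and white in the image plane. The area between the contours $u$ and $u+du$ is $2\pi\,du/(M\omega_1\omega_2)$, which is independent of $u$. Averaging along the contours therefore gives

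$$
Y(u)=F(e^{-u/T})+\varepsilon\,\zeta(u),\qquad \mathbb E[\zeta(u)\zeta(u')]=\delta(u-u'), \tag{4}
$$

for $u>0$. The relative noise level is $\eta=\varepsilon/(c_1\sqrt T)$. We write $L=\ln(1/\varepsilon)$, with $\varepsilon$ in any fixed unit.

Finally, we fix arbitrary positive bounds $T_-\le T\le T_+$ and $c_-\le c_1\le c_+$. Estimates of $T$ are clipped to $I=[T_-/2,2T_+]$, and estimates of $c_1$ to $[c_-/2,2c_+]$.

*Sum Rule.* – Let $\langle f,g\rangle=\int_0^\infty fg\,dt$, with norm $\|\cdot\|$, and let $\tilde f(s)=\langle f,e^{-st}\rangle$ be the Laplace transform. For an order $m\ge k$ we define a filter $K_k(t)$ by

$$
\tilde K_k(s)=\frac{1-s}{(1+s)^2}\,B_k(s),\qquad B_k(s)=\prod_{j=k+1}^m\frac{j-s}{j+s}. \tag{5}
$$

For example, $m=2$ gives $K_1(t)=(6t-11)e^{-t}+12e^{-2t}$. The product has modulus one on the imaginary axis and telescopes at $s=1$. Hence

$$
\|K_k\|^2=\frac12,\qquad d_k\equiv-\tilde K_k'(1)=\frac{k(k+1)}{4m(m+1)}. \tag{6}
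$$

For a trial temperature $\theta$ we form the weighted integral

$$
S_k(\theta)=\int_0^\infty dt\,K_k(t)\,Y(\theta t). \tag{7}
$$

The $j$th virial term contributes $c_j\tilde K_k(j\theta/T)$. For $k=1$ and $\theta=T$, the first $m$ terms thus vanish separately, whatever their amplitudes.

This gives a sum rule with an explicit remainder. Under (A), for every $m$ and $\varepsilon$,

$$
|S_1(T)|\le\frac{A\rho^{1-m}}{\rho-1}+\varepsilon\sqrt{2/T} \tag{8}
$$

holds with probability above 95%. The remainder decreases exponentially in $m$, while the sensitivity $d_1$ decreases only as $m^{-2}$.

We therefore define **$\hat T_1$ as the lowest zero of $S_1(\theta)$ in $I$**, and set $\hat T_1=2T_+$ if there is none.

The chemical potential follows from an auxiliary filter $\tilde K_0(s)=B_1(s)/(1+s)$. It has $\|K_0\|^2=1/2$ and $\tilde K_0(1)=1/[m(m+1)]$. With $S_0$ defined by Eq. (7), we set

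$$
\hat c=m(m+1)S_0(\hat T_1),\qquad \hat\mu=U_0+\hat T_1\ln\frac{\hat c}{\nu(\hat T_1)}. \tag{9}
$$

If $k\ge2$ coefficients are known, we refine the temperature by one step:

$$
\frac{\hat T_k}{\hat T_1}=1+\frac{1}{\hat c\,d_k}\Big[S_k(\hat T_1)-\sum_{j=2}^k\alpha_j(\hat T_1)\,\hat c^{\,j}\tilde K_k(j)\Big]. \tag{10}
$$

*Error Analysis.* – Let $\delta T$ and $\delta\mu$ denote root-mean-square (rms) deviations from the true values, including bias. Let $\mathcal C$ be the class of pairs $(T,F)$ that satisfy (A) with given $A$ and $\rho$, Eq. (3), and the bounds on $T$ and $c_1$. The Supplemental Material proves the following two results.

**Theorem 1.** *Fix $k\ge1$ and let $\varepsilon\to0$. Under* (S) *choose $m=\lfloor\varepsilon^{-\gamma}\rfloor$ with any $0<\gamma\le1/20$. Under* (A) *choose $m=\lceil(L+\ln L)/\ln\rho\rceil$. In both cases $\hat T_k$ and $\hat\mu$ satisfy*

$$
\frac{\delta T}{T}=[1+o(1)]\,2\sqrt2\,\frac{m(m+1)}{k(k+1)}\,\eta,\qquad \delta\mu=O(\varepsilon m^2\ln m). \tag{11}
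$$

*Thus $\delta T=O(\varepsilon^{1-2\gamma})$ under* (S). *Under* (A), *$\delta T/T=[1+o(1)]\Lambda_k$ uniformly on $\mathcal C$, where*

$$
\Lambda_k=\frac{2\sqrt2}{k(k+1)}\,\eta\left[\frac{\ln(1/\varepsilon)}{\ln\rho}\right]^2. \tag{12}
$$

**Theorem 2.** *Suppose $\mathcal C$ contains a pair with $T_-<T<T_+$, $c_-<c_1<c_+$, and $\sup|F(w)/w|<A$ on the ellipse. Then every estimate of the temperature from the data* (4) *satisfies*

$$
\liminf_{\varepsilon\to0}\ \sup_{\mathcal C}\ \frac{\delta T}{T\Lambda_k}\ge1. \tag{13}
$$

So Eq. (12) is the exact precision limit, including its prefactor. The full profile at a known equation of state would give an error proportional to $\varepsilon$. Complete ignorance of the interaction costs only a squared logarithm, and no finite number of known virial coefficients removes that cost. If $\rho$ is unknown, the same proof applies to $m=\lceil L\ln L\rceil$, at the price of a factor of order $\ln^2L$.

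For comparison, consider the usual least-squares fit of $k$ virial terms with free $\mu$ and $T$. To leading order in $z_0$ and in the noise, its two fit directions are $e^{-t}$ and $te^{-t}$. It therefore extracts $T$ with the filter $(2t-1)e^{-t}$, which is Eq. (5) at $m=k$. Its relative bias is

$$
-\frac{4k\sqrt{k+1}}{(k+2)^2}\,b_{k+1}z_0^k,
$$

and its statistical error is $2\sqrt2\,\eta\propto\varepsilon/z_0$. For $b_{k+1}\neq0$, the best choice of fit window gives $\delta T\propto\varepsilon^{k/(k+1)}$. Theorem 1 improves on this rate for every $k$, even with $\hat T_1$ and under (S) alone.

| Method | Many-body input | Error as $\varepsilon\to0$ |
|---|---|---|
| HB fit [4] | mean-field equation of state, $1/(k_{\rm F}a_{\rm s})<-1$ | limited by the mean-field error |
| Boltzmann wing fit | none | $\varepsilon^{1/2}$ |
| Virial fit as in Ref. [11] | up to $b_3$ or $b_4$ | $\varepsilon^{3/4}$ or $\varepsilon^{4/5}$ |
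| Sum rule, $\hat T_1$ | none beyond (A) | $\varepsilon\ln^2(1/\varepsilon)$ |

Low orders can already be accurate. For the ideal Fermi gas with $z_0=1$, we have $c_j/c_1=(-1)^{j-1}/j^2$. The noise-free residual $S_1(T)/(c_1d_1)$ estimates the relative temperature shift and can be summed by partial fractions:

$$
\begin{aligned}
m=1:&\quad 20-24\ln2-\pi^2/3\approx0.075,\\
m=2:&\quad 66-24\ln2-5\pi^2\approx0.016,\\
m=3:&\quad 496\ln2-22\pi^2-380/3\approx0.003.
\end{aligned}
$$

The noise level can be written as $\eta=\delta N/[6Nz_0(T/T_{\rm F})^3]$. Here $T_{\rm F}=\hbar(3N\omega_1\omega_2\omega_3)^{1/3}$, and $\delta N$ is the rms counting error on an image area $2\pi T/(M\omega_1\omega_2)$. Take $N=8\times10^5$ and $T=0.12\,T_{\rm F}$, close to the first sample for which the HB fit of Ref. [4] became inconsistent. With $z_0=1$ and an assumed $\delta N=10$, the leading term of Eq. (11) is about 2% for $k=1$ and $m=3$.

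The estimate $\hat T_1$ also tolerates two common imperfections. A smooth detector response $\mathcal D$ with $\mathcal D(0)=0$ and $\mathcal D'(0)>0$ replaces $F$ by $\mathcal D\circ F$, which again satisfies (S). Averaging over shots with slightly different atom numbers at equal temperature preserves (S) as well. Hence $\hat T_1$ needs neither $a_{\rm s}$, nor $N$, nor a calibration of absorption and saturation.

With calibrated images, $\hat T_1$ and $\hat\mu$ fix the ideal-gas profile $-\nu\,\mathrm{Li}_2(-e^{(\mu-U)/T})$. Subtracting it from the image isolates the interaction contribution over the whole cloud, including the superfluid core.

*Summary and Outlook.* – One averaged *in-situ* image determines the temperature and chemical potential of a trapped Fermi gas without a many-body calculation. This extends the direct thermometry of Ref. [4] through unitarity, improves on the error scaling of virial fits of any fixed order, and attains the best possible asymptotic precision.

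The results assume equilibrium, the LDA, a known harmonic potential, and (S) or (A). Theorem 2 concerns what follows from this information alone, since we do not claim that every member of $\mathcal C$ comes from a Hamiltonian. The signal in the wings decreases as $(T/T_{\rm F})^3$. Deep on the BEC side, dimers make $c_1$ small, so the asymptotic regime sets in only at very low noise. We have not analyzed experimental data. A natural first test would be to apply Eq. (7) to the images of Ref. [4].

*Supplemental Material.* – We identify functions of $w$ with functions of $t$ through $w=e^{-t}$. Constants $C$ are independent of $m$ and $\varepsilon$. They depend on $F$ only through bounds on finitely many derivatives, or through $A$ and $\rho$, so they are uniform on $\mathcal C$. Let

$$
\mathcal V=\mathrm{span}\{e^{-jt}:k<j\le m\}.
$$

The filters $K_0$, $K_1$, and $K_k$ are all orthogonal to $\mathcal V$.

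We use four classical facts about polynomials of degree at most $n$ on $[0,1]$ [18]:

- (Jackson) They approximate a smooth function uniformly with error $O(n^{-p})$ for every $p$.
- (Bernstein) They approximate a function that is analytic and bounded by $A$ in the ellipse with error at most $2A\rho^{-n}/(\rho-1)$.
- (Markov) Such a polynomial obeys $\max|Q'|\le2n^2\max|Q|$.
- (Bernstein-Walsh) In the ellipse it obeys $|Q|\le\rho^n\max_{[0,1]}|Q|$.

**Truncation error.** Define

$$
\kappa_m=\mathrm{dist}\Big(F-\sum_{j\le k}c_jw^j,\ \mathcal V\Big).
$$

Approximating $(F-\sum_{j\le k}c_jw^j)/w^{k+1}$ by polynomials gives $\kappa_m=O(m^{-p})$ for every $p$ under (S), and $\kappa_m\le C\rho^{-m}$ under (A). Both choices of $m$ in Theorem 1 therefore satisfy

$$
m\to\infty,\qquad m\le\varepsilon^{-1/20},\qquad \kappa_m=o(\varepsilon). \tag{14}
$$

The proof of Theorem 1 uses only these properties of $m$.

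For $k=1$, Bernstein's bound and $\|w\|=\|K_1\|=2^{-1/2}$ give $|\mathbb E\,S_1(T)|\le A\rho^{1-m}/(\rho-1)$. Since $S_1(T)$ is Gaussian with variance $\varepsilon^2/(2T)$, Eq. (8) follows.

**Lemma.** *Let $0<a\le3/2$ and $b>a$. If $f$ is smooth and $|f^{(n)}(t)|\le e^{-bt}$ for $t\ge0$ and $0\le n\le5$, then $\mathrm{dist}(f,\mathcal V)\le Cm^{-2a}$. The constant depends only on $k$ and on lower bounds for $a$ and $b-a$.*

*Proof.* For any $a>0$ and real $y$, put $q=a+|y|$. Then

$$
\left|\frac{j-a-iy}{j+a+iy}\right|^2=1-\frac{4ja}{(j+a)^2+y^2}\le\exp\left[-\frac{4ja}{(j+q)^2}\right].
$$

Write $j/(j+q)^2=1/(j+q)-q/(j+q)^2$. Comparison with integrals shows that its sum over $k<j\le m$ is at least $\ln[m/(k+1+q)]-1$. Thus

$$
|B_k(a+iy)|\le\left[\frac{e\,(k+1+a+|y|)}{m}\right]^{2a}. \tag{15}
$$

Let $h\perp\mathcal V$ with $\|h\|=1$. Its Laplace transform vanishes at the zeros of $B_k$. By the Paley-Wiener theorem, $\tilde h=B_k\tilde h_1$ with $\|h_1\|=1$. The Cauchy-Schwarz inequality then gives $|\tilde h(a+iy)|\le|B_k(a+iy)|/\sqrt{2a}$.

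Extend $f$ to $t<0$ by its fifth-order Taylor polynomial times a fixed smooth cutoff. Then $e^{at}f$ and its first five derivatives are integrable, so

$$
f(t)=\int dy\,\phi(y)\,e^{-(a+iy)t},\qquad |\phi(y)|\le C(1+|y|)^{-5}.
$$

Consequently $|\langle h,f\rangle|\le Cm^{-2a}\int dy\,(1+|y|)^{2a-5}$. The integral is bounded for $a\le3/2$. Taking the supremum over $h$ proves the claim. ∎

**Proof of Theorem 1.**

*Step 1: the signal.* For $l\in\{0,1,k\}$, put $s=\theta/T$ and $G=F-c_1w$. Then

$$
S_l(\theta)=c_1\tilde K_l(s)+R_l(s)+\varepsilon\xi_l(\theta), \tag{16}
$$

where

$$
R_l(s)=\langle K_l,G(e^{-st})\rangle,\qquad \xi_l(\theta)=\frac1\theta\int_0^\infty du\,K_l(u/\theta)\,\zeta(u).
$$

On $I$ we have $s\ge s_0\equiv T_-/(2T_+)$. The remainder satisfies

$$
\begin{aligned}
R_l(1)&=\textstyle\sum_{j=2}^kc_j\tilde K_l(j)+O(\kappa_m),\\
|R_l(s)|&\le Cm^{-3s}\qquad(s_0\le s\le1),\\
|R_l'(s)|&\le Cm^{-3}\qquad\ (|s-1|\le1/8).
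\end{aligned} \tag{17}
$$

The first line follows from $K_l\perp\mathcal V$, and its sum vanishes for $l=0,1$. For the other two, note that $(w\partial_w)^nG=O(w^2)$. The second line is the Lemma applied to $G(e^{-st})$ with $a=3s/2$ and $b=2s$. The third is the Lemma applied to $\partial_sG(e^{-st})$ with $a=3/2$ and $b=13/8$.

Summing logarithms in Eq. (5) also gives, for $l\in\{1,k\}$ and $0\le s\le9/8$,

$$
\ln B_l(s)=-2s\ln m+O(1),\qquad \partial_s\ln B_l(s)=O(\ln m). \tag{18}
$$

*Step 2: the noise.* The variable $\xi_l(\theta)$ is Gaussian with variance $1/(2\theta)$. Applying $\theta\partial_\theta$ to it replaces $\tilde K_l$ by $s\partial_s\tilde K_l$.

Now $s\partial_s\ln\tilde K_l$ is a sum of $O(m)$ terms of the form $-s/(j\pm s)$. On the imaginary axis these terms and their $s\partial_s$ derivatives are bounded by one. By Plancherel's theorem, $\xi_l$, $\xi_l'$, and $\xi_l''$ therefore have standard deviations at most $Cm^2$ on $I$.

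Let $Z=\max_l\sup_I(|\xi_l|+|\xi_l'|)$. The inequality $\sup_I|f|\le C\int_I(|f|+|f'|)$ and the Gaussian moment bounds give $\mathbb E Z^{20}\le Cm^{40}$. By Eq. (14),

$$
\mathrm{Prob}(Z>\varepsilon^{-1/4})\le Cm^{40}\varepsilon^5\le C\varepsilon^3.
$$

All estimates are bounded, so this event contributes only $O(\varepsilon^3)$ to their mean-square errors. From now on we assume $Z\le\varepsilon^{-1/4}$.

*Step 3: the lowest zero.* Write

$$
S_1(\theta)=(1-s)D(s)+R_1(1)+\varepsilon\xi_1(\theta),
$$

with

$$
D(s)=\frac{c_1B_1(s)}{(1+s)^2}+\frac{R_1(s)-R_1(1)}{1-s}.
$$

By Eq. (18), the first term of $D$ is at least $m^{-2s}/C$. By Eqs. (14) and (17), the second is $O(m^{-3s})$ for $s\le7/8$ and $O(m^{-3})$ for $|s-1|\le1/8$. For small $\varepsilon$ it follows that $D\ge m^{-9/4}/C$ on $[s_0,9/8]$.

Moreover, $|R_1(1)+\varepsilon\xi_1|\le2\varepsilon^{3/4}$. Hence $S_1$ changes sign between $s=7/8$ and $s=9/8$, and every zero with $s\le9/8$ satisfies

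$$
|s-1|\le Cm^{9/4}\varepsilon^{3/4}\le\varepsilon^{1/2}.
$$

This applies to the lowest zero. From now on $s=\hat T_1/T$.

*Step 4: linearization.* We have $|\xi_l(\hat T_1)-\xi_l(T)|\le T\varepsilon^{1/4}$ and $|s-1|\ln m=o(1)$. Equations (16)–(18) give, for $l\in\{1,k\}$,

$$
S_l(\hat T_1)=\sum_{j=2}^lc_j\tilde K_l(j)-[1+o(1)]\,c_1d_l\,(s-1)+\varepsilon\xi_l(T)+o(\varepsilon). \tag{19}
$$

The remainders have deterministic bounds. For $l=1$ the left side vanishes, so

$$
s-1=[1+o(1)]\,\frac{\varepsilon\xi_1(T)+o(\varepsilon)}{c_1d_1}. \tag{20}
$$

Together with Eq. (6), this proves the temperature formula for $k=1$.

The same estimates applied to $l=0$ give

$$
|\hat c-c_1|\le C|s-1|\ln m+C\varepsilon m^2\,[1+|\xi_0(T)|].
$$

The right side tends to zero uniformly and has rms size $O(\varepsilon m^2\ln m)$. Since $\hat\mu$ is a Lipschitz function of the clipped estimates, the bound on $\delta\mu$ follows.

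Finally let $k\ge2$. Equation (15) gives $|\tilde K_k(j)|\le Cm^{-4}$ for $2\le j\le k$. The sums in Eqs. (10) and (19) therefore differ by $O(\varepsilon m^{-2}\ln m)=o(\varepsilon)$ in rms. Insert Eq. (19) into Eq. (10) and use $s[1-(s-1)]=1-(s-1)^2$. The error of $\hat T_1$ cancels to leading order, leaving

$$
\frac{\hat T_k}{T}-1=\frac{\varepsilon\xi_k(T)}{c_1d_k}+o(\varepsilon m^2)
$$

in rms. The first term has standard deviation $\eta/(\sqrt2\,d_k)$, which is Eq. (11). ∎

The upper bounds use only upper bounds on the variances. They therefore also hold for correlated Gaussian noise whose covariance is dominated by that in Eq. (4). By the Cauchy-Schwarz inequality, they hold as well if the noise is replaced by a deterministic distortion of $L^2(du)$ norm at most $\varepsilon$.

**Proof of Theorem 2.** Let $(T_0,F_0)$ be the pair in the statement, with coefficients $c_j$. We construct a family in $\mathcal C$ along which a change of $F$ hides almost all of a change of $T$. In this proof we take

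$$
m=\left\lfloor\frac{L-7\ln L}{\ln\rho}\right\rfloor,\qquad \tau_0=\varepsilon L^3.
$$

*Step 1: the visible part of a temperature change.* The response of the profile to a relative temperature change is $g(t)=te^{-t}F_0'(e^{-t})$. Let $p$ be its orthogonal projection on $\mathcal W=\mathrm{span}\{e^{-t}\}+\mathcal V$.

As in the Lemma, a unit vector $h\perp\mathcal W$ has $\tilde h=\frac{1-s}{1+s}B_k\tilde h_1$ with $\|h_1\|=1$. Therefore

$$
|\langle h,te^{-t}\rangle|=|\tilde h'(1)|\le\frac{B_k(1)}{2\sqrt2}=\sqrt2\,d_k.
$$

The Lemma with $a=3/2$ applies to $g-c_1te^{-t}$. Hence

$$
\|g-p\|\le\sqrt2\,c_1d_k+O(m^{-3}). \tag{21}
$$

Let $p_1$ be the coefficient of $w$ in $p$, so that $\langle K_0,p\rangle=p_1/[m(m+1)]$. The last line of Eq. (17) and Eq. (18), neither of which requires Eq. (14), give

$$
\langle K_0,g\rangle=-c_1\tilde K_0'(1)-R_0'(1)=O(m^{-2}\ln m).
$$

Combining this with Eq. (21) gives $p_1=O(\ln m)$.

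*Step 2: the family.* For $2\le j\le k$, let $r_j$ be $w^j$ minus its projection on $\mathcal V$. The Lemma gives $\|r_j\|\le Cm^{-3}$. For $|\tau|\le\tau_0$, define $T_\tau=T_0(1+\tau)$ and

$$
F_\tau=F_0-\tau p+\sum_{j=2}^k\left[\alpha_j(T_\tau)(c_1-\tau p_1)^j-c_j\right]r_j. \tag{22}
$$

The linear coefficient of $F_\tau$ is $c_1-\tau p_1$, and Eq. (3) holds exactly.

The difference $F_\tau-F_0=wQ(w)$ is a polynomial of degree at most $m$, and

$$
\int_0^1Q^2w\,dw=\|F_\tau-F_0\|^2\le C\tau_0^2.
$$

By Markov's inequality, $|Q|$ is at least half its maximum on an interval of length $1/(4m^2)$. On that interval $\int w\,dw\ge1/(32m^4)$. It follows that $\max_{[0,1]}|Q|\le Cm^2\tau_0$.

The Bernstein-Walsh inequality now gives $|Q|\le Cm^2\rho^m\tau_0\le C/L^2$ in the ellipse. For small $\varepsilon$ the whole family thus lies in $\mathcal C$. Markov's inequality also gives $|F_\tau'-F_0'|\le Cm^4\tau_0$ on $[0,1]$.

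*Step 3: the information bound.* The Fisher information of the data (4) about $\tau$ is

$$
J(\tau)=\frac{T_\tau}{\varepsilon^2}\left\|\partial_\tau F_\tau(e^{-t})+\frac{te^{-t}F_\tau'(e^{-t})}{1+\tau}\right\|^2.
$$

The function inside the norm differs from $g-p$ by a term of norm $O(m^{-3}\ln m+m^4\tau_0)=o(m^{-2})$. Using Eq. (21) and $m\sim L/\ln\rho$, we obtain, uniformly in $\tau$,

$$
J(\tau)\le[1+o(1)]\,\frac{2T_0c_1^2d_k^2}{\varepsilon^2}=\frac{1+o(1)}{\Lambda_k^2}.
$$

The van Trees inequality [19], with prior density $\tau_0^{-1}\cos^2(\pi\tau/2\tau_0)$, states that every estimate $\hat\tau$ obeys

$$
\sup_{|\tau|\le\tau_0}\mathbb E(\hat\tau-\tau)^2\ge\left[\sup_\tau J(\tau)+\frac{\pi^2}{\tau_0^2}\right]^{-1}.
$$

Since $\tau_0/\Lambda_k\to\infty$, the right side is at least $[1-o(1)]\Lambda_k^2$. Given any temperature estimate $\hat T$, take $\hat\tau=\hat T/T_0-1$. Along the family, $T$ and $c_1$ change only by factors $1+o(1)$. This proves Eq. (13). ∎
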